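# Sharp Width Thresholds for Partially Ordered Hamiltonian Paths and Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The problems POHPP and POHCP ask for a Hamiltonian path or cycle that respects a given partial order on the vertices. Earlier work left their complexity open for several small values of treewidth, grid height and outerplanarity. We settle all these cases, with and without edge weights. A minimum-weight path can be found in $O(n^2)$ time on graphs of treewidth 3, and a minimum-weight cycle in the same time on graphs of treewidth 4. One more unit of width makes both problems NP-hard, even on planar graphs. On rectangular grids, the largest tractable height is 4 for paths and 5 for cycles, and weights lower both values by one. On 2-outerplanar graphs the path problem is NP-complete, whereas the weighted cycle problem is solvable in polynomial time.

## 1 Introduction

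**Precedence Constraints.** In many routing tasks, some stops must be served before others. Beisegel, Ratajczak and Scheffler [5] modeled this by the following problem.

**Problem 1.** Partially Ordered Hamiltonian Path Problem (POHPP)

- *Instance:* A graph $G$ and a partial order $\pi$ on $V(G)$.
- *Question:* Does $G$ have a Hamiltonian path $(v_1,\dots,v_n)$ whose vertex order is a linear extension of $\pi$?

Such a path is called *$\pi$-extending*. The cycle version POHCP [3] also requires $v_nv_1$ to be an edge. In MinPOHPP and MinPOHCP, the edges have weights and the total weight is to be minimized.

**Known Width Bounds.** MinPOHPP is solvable in polynomial time on outerplanar graphs [5]. Beisegel, Klost, Knorr, Ratajczak and Scheffler [2] proved that POHPP is NP-complete for pathwidth 4 and on grids of height at least 7. They gave algorithms with running time $O(n^3)$ for pathwidth 3 and $O(n^2)$ for treewidth 2. Their main open questions concern treewidth 3 and grids of height 4, 5 and 6.

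The same authors later treated cycles [3]. They showed that POHCP is NP-complete for pathwidth 5, while MinPOHCP is polynomial for pathwidth 4 and for treewidth 3. They also proved hardness of POHCP, MinPOHPP and MinPOHCP on grids of height 9, 5 and 6, respectively. Their overview [3, Figure 1] leaves twenty cases open, spread over treewidth, grid height and outerplanarity. Deletion parameters are the subject of [4].

**Our Contribution.** We decide all twenty cases.

**Theorem 1.1.** *Each problem in Table 1 is solvable in polynomial time if the parameter is at most the bold value, and it is NP-hard for every larger bound on the parameter. In the treewidth row, the running time is $O(n^2)$.*

| | POHPP | MinPOHPP | POHCP | MinPOHCP |
|---|---|---|---|---|
| treewidth | **3** (3) | **3** (3) | **4** (4) | **4** (4) |
| grid height | **4** (4–6) | **3** (4) | **5** (5–8) | **4** (5) |
| outerplanarity | **1** (2–3) | **1** (2) | **2** (2–4) | **2** (2) |

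*Table 1. The thresholds. The values left open in [3] are given in parentheses.*

The treewidth row follows from Theorems 3.1 and 3.4. The grid row follows from Theorems 3.4, 4.2, 4.3 and 4.5, as a grid of height $h$ has treewidth at most $h$. The last row follows from [5] and Theorems 3.1, 3.6 and 4.2, as a grid of height 6 is 3-outerplanar.

We build on two ideas from [2]. First, in the 3-SAT reductions of [2], an initial part of the path selects literals and later parts collect the remaining vertices. We keep this scheme, but arrange the parts in a spiral and encode clauses by a parity obstruction. Second, the pathwidth algorithm of [2] traces a pair of subpaths back to the bag where it first appears. We show that this remains possible at the branching nodes of a tree decomposition. Our algorithms for grids and for 2-outerplanar graphs use different methods, namely 2-SAT and a triangulation of the unknown cycle.

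## 2 Preliminaries

**Graphs and Width Parameters.** We write $G=(V,E)$ and $[k]=\{1,\dots,k\}$. Treewidth and pathwidth have their usual meaning. The $h\times w$ *grid* has the vertices $(i,j)$ with row $i\in[h]$, counted from the top, and column $j\in[w]$. Vertices at distance one are adjacent, and $h$ is the *height*. A plane graph is *$k$-outerplanar* if nothing remains after $k$ rounds of deleting all vertices on the outer face. The *outerplanarity* of a planar graph is the least such $k$ over all embeddings.

**Valid Paths.** We write $u\prec v$ if $(u,v)\in\pi$ and $u\ne v$, and we assume that $\pi$ is given as a matrix. A directed path is *valid* if it never visits $v$ before $u$ when $u\prec v$. Since a subpath occupies consecutive positions, we have the following.

**Observation 2.1.** *A valid path stays valid if a subpath is replaced by a valid path with the same vertex set, the same first vertex and the same last vertex.*

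**Phases.** Our reductions start from 3-SAT and Vertex Cover [8]. Membership of POHPP and POHCP in NP is clear. Each reduction specifies four vertices $s,p,q,t$ and disjoint non-empty sets $V_{\rm I}\ni s,p$, $V_{\rm II}$ and $V_{\rm III}\ni q,t$. Vertices outside these sets are *free*. The order $\pi$ is generated by these constraints:

- **(P1)** $s$ is the least element, $t$ is the greatest element, and $p\prec q$.
- **(P2)** $v\preceq p$ for $v\in V_{\rm I}$, $\;p\prec v\prec q$ for $v\in V_{\rm II}$, and $q\preceq v$ for $v\in V_{\rm III}$.
- **(P3)** Some constraints $u\prec v$ between free vertices, where no vertex occurs both as a left side and as a right side.

These constraints are acyclic. A $\pi$-extending Hamiltonian path splits into *phase I* from $s$ to $p$, *phase II* strictly between $p$ and $q$, and *phase III* from $q$ to $t$. If $s$ and $t$ are adjacent, then POHPP and POHCP have the same solutions.

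**Observation 2.2.** *Every $\pi$-extending Hamiltonian path has the following properties.*

1. *A vertex of phase I other than $s$ and $p$ has both its path neighbors in phase I. A vertex of phase II that is adjacent to neither $p$ nor $q$ has both its path neighbors in phase II.*
2. *If $Z\cap V_{\rm II}=\emptyset$ and all neighbors of $Z$ outside $Z$ lie in $V_{\rm I}\cup V_{\rm III}$, then no vertex of $Z$ is in phase II.*
3. *Let $Z$ induce a $2\times k$ grid with $k$ odd and $q,t\notin Z$. Suppose that only two edges join $Z$ to vertices outside $Z\cup V_{\rm I}\cup V_{\rm II}$, one at each end of its lower row. Then some vertex of $Z$ is not in phase III.*

*Proof.* The first statement is immediate. The second holds because phase II is connected and contains $V_{\rm II}$. If the third fails, then phase III covers $Z$ by a single path between the two lower corners. These corners have the same color in the bipartition of $Z$, which is impossible as $|Z|$ is even. ∎

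Suppose that $xy$ is an edge of a path, that $x',y'$ are not on the path, and that $xx'$, $x'y'$ and $y'y$ are edges. To *insert* the pair $x',y'$ means to replace $xy$ by $(x,x',y',y)$.

## 3 Treewidth and Outerplanarity

### 3.1 Hardness

The bounds 4 and 5 below are known for general graphs [2, 3]. We obtain them for planar graphs and also minimize the outerplanarity for paths.

**Theorem 3.1.** *POHPP is NP-complete on 2-outerplanar graphs of pathwidth at most 4. POHCP is NP-complete on planar graphs of pathwidth at most 5.*

*Proof.* Let $\Phi$ be a 3-SAT formula with variables $x_1,\dots,x_n$ and clauses $c_1,\dots,c_m$. We take *connectors* $r_0,\dots,r_{n+m}$, put $s=r_0$ and $p=r_{n+m}$, and add the following parts.

- **Variable gadget.** For $i\in[n]$, a path $(r_{i-1},x_i,z_i,\bar x_i,r_i)$ and a vertex $u_i$ adjacent to $r_{i-1},x_i,\bar x_i,r_i$. We call $x_i$ and $\bar x_i$ *variable vertices*.
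- **Clause gadget.** For $j\in[m]$, write $r=r_{n+j-1}$ and $r'=r_{n+j}$. The gadget has a path $(r,y_j^1,\dots,y_j^5,r')$ and an edge $f_jg_j$. Vertex $f_j$ is adjacent to $r,y_j^1,y_j^3$, and $g_j$ is adjacent to $y_j^3,y_j^5,r'$. The *literal vertices* $y_j^1,y_j^3,y_j^5$ represent the three literals of $c_j$.
- **Upper path.** A path $A=(a_0,\dots,a_{3n+1})$. The vertices $a_{3i-2},a_{3i-1},a_{3i}$ are adjacent to $x_i,z_i,\bar x_i$, respectively, and $a_{3n+1}$ is adjacent to $p$.
- **Lower path.** A path $B=(b_0,\dots,b_{5m+1})$, where $b_{5(j-1)+k}$ is adjacent to $y_j^k$ for $k\in[5]$.

For POHPP, put $q=b_0$ and $t=b_{5m+1}$ and add the edge $a_0q$. For POHCP, put $q=b_{5m+1}$ and $t=b_0$ and add the edges $a_0q$ and $ts$.

The set $V_{\rm I}$ consists of the connectors and all $u_i,f_j,g_j$. The set $V_{\rm II}$ consists of $A$ and all $z_i$. The set $V_{\rm III}$ consists of $B$ and all $y_j^2,y_j^4$. In (P3), each literal vertex is preceded by the variable vertex of its literal.

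**Embedding and width.** Each gadget is a cycle with non-crossing chords. Draw the gadgets from left to right with the chords inside, with $x_i,z_i,\bar x_i$ on the upper side and the $y_j^k$ on the lower side. Draw $A$ above and $B$ below them, and let $a_0q$ pass to the left of $s$. In the path version, $A$ and $B$ lie on the outer face, and after their deletion all other vertices do. So the graph is 2-outerplanar. In the cycle version, $a_0q$ continues below $B$ and $ts$ runs below the variable gadgets, so the graph is planar.

For the path version, list the vertices in this order:

1. $b_0,a_0,r_0$.
2. For each $i$, the vertices $u_i,x_i,z_i,\bar x_i,r_i$, with each of $x_i,z_i,\bar x_i$ directly followed by its neighbor on $A$.
3. $a_{3n+1}$.
4. For each $j$, the vertices $f_j,y_j^1,y_j^2,y_j^3,g_j,y_j^4,y_j^5,r_{n+j}$, with each $y_j^k$ directly followed by its neighbor on $B$.
5. $b_{5m+1}$.

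At any time, at most four listed vertices have an unlisted neighbor: one on $A$, one on $B$ and two others. Together with the next vertex, they form the bags of a path decomposition of width at most 4. Adding $b_{5m+1}$ to all bags gives width at most 5 for the cycle version.

**From a path to an assignment.** The vertex $z_i$ is in phase II and has degree three. By Observation 2.2(1), $x_i$ or $\bar x_i$ is in phase II. Hence some assignment makes all variable vertices of phase I true.

By Observation 2.2(2), no $y_j^k$ is in phase II. By Observation 2.2(3), applied to $y_j^1,\dots,y_j^5$ and their neighbors on $B$, one of the $y_j^k$ is in phase I. It must be a literal vertex. By (P3), its variable vertex is in phase I too, so $c_j$ is satisfied.

**From an assignment to a path.** Phase I uses $(r_{i-1},x_i,u_i,r_i)$ if $x_i$ is true and $(r_{i-1},u_i,\bar x_i,r_i)$ otherwise. For each clause we choose a true literal and use the corresponding route among
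$$(r,y_j^1,f_j,g_j,r'),\qquad (r,f_j,y_j^3,g_j,r'),\qquad (r,f_j,g_j,y_j^5,r').$$
Phase II follows $A$ from $a_{3n+1}$ to $a_0$, with the two remaining vertices of each variable gadget inserted. Phase III follows $B$ from $q$ to $t$. The four remaining vertices of each clause gadget form two adjacent pairs, which we insert. The chosen literal vertices come after their variable vertices in phase I, and all other literal vertices are in phase III. So the path is $\pi$-extending. ∎

### 3.2 Algorithms

#### 3.2.1 Treewidth at most 4

We regard an ordered Hamiltonian cycle $(v_1,\dots,v_n)$ as a directed cycle in which the arc $v_nv_1$ is *marked*. A *piece* is a directed path with at least one arc and at most one marked arc. For unmarked pieces, validity is defined as before.

Removing the marked arc from a marked piece leaves a first part $S$ and a second part $R$. The piece is *valid* if $S$ and $R$ are valid, $R$ is closed under $\prec$-predecessors, and $S$ is closed under $\prec$-successors. Every piece contained in a valid piece or in a $\pi$-extending Hamiltonian cycle is valid.

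For $X,Y\subseteq V$, let $\beta(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ with $y\prec x$.

**Lemma 3.2.** *Let $Q_1,Q_2$ be valid pieces with vertex sets $X,Y$. Suppose that $X\cap Y=\{z\}$, where $z$ is the last vertex of $Q_1$ and the first vertex of $Q_2$. Let $Z=V\setminus(X\cup Y)$. The concatenation $Q_1Q_2$ is valid if and only if*

1. *$\beta(X-z,Y-z)=0$, in the case that neither piece is marked;*
2. *$\beta(Y-z,Z)=0$, in the case that only $Q_1$ is marked;*
3. *$\beta(Z,X-z)=0$, in the case that only $Q_2$ is marked.*

*Moreover, a Hamiltonian cycle formed by a valid marked piece and a valid unmarked piece is $\pi$-extending.*

*Proof.* Case 1 is immediate. In Case 2, let $Q_1$ have the parts $S$ and $R$. Since $R$ is closed under predecessors, appending $Q_2$ to $R$ gives a valid path. No vertex of $S$ precedes a vertex outside $S$. So the longer path is closed under predecessors exactly if no vertex of $Z$ precedes a vertex of $Y-z$. Case 3 is symmetric.

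In the last statement, the vertex order consists of $R$, the interior of the unmarked piece, and $S$. All three are valid, and the closure properties exclude violations between them. ∎

Thus validity of a concatenation depends only on the *types* of the pieces. The type of a piece records its vertex set, its first and last vertex, and whether it is marked.

Let $G$ have treewidth at most 4 and $n\ge6$ vertices. In linear time we can compute a tree decomposition in which every bag $X_t$ has five vertices and adjacent bags share four [6]. Root it arbitrarily. For a non-root node $t$, we use the following notation.

- $B_t$ is the intersection of $X_t$ with the parent bag, and $v_t$ is the vertex of $X_t\setminus B_t$.
- $D_t$ is the set of all $v_c$ with $c$ in the subtree of $t$, including $t$.
- $E_t$ is the set of edges with an end in $D_t$.

All edges of $E_t$ lie within $D_t\cup B_t$. The set $E_t$ is the disjoint union of the sets $E_c$ of the children and the edges between $v_t$ and $B_t$. A node with more than five children would make $G-X_t$ have more than five components, so $G$ would not be Hamiltonian. We may therefore assume that no such node exists.

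A *partial solution* at $t$ is a set of vertex-disjoint valid pieces, at most one of them marked, that use only edges of $E_t$, have their ends in $B_t$, and cover $D_t$. As $|B_t|=4$, there are one or two pieces. The restriction of a $\pi$-extending Hamiltonian cycle to $E_t$ is a partial solution, because it misses a vertex of the parent bag. Likewise, a partial solution at $t$ restricts to partial solutions at the children.

The *signature* of a partial solution is the set of the types of its pieces. Its *shape* is the signature without directions and marks.

**Lemma 3.3.** *There are $O(|D_t|)$ signatures at $t$.*

*Proof.* It suffices to count shapes. A single piece has as its vertex set the union of $D_t$ and a subset of $B_t$, which gives $O(1)$ shapes.

Suppose that there are two pieces. Then all four vertices of $B_t$ are ends. Cutting at $v_t$ gives exactly three paths whose ends are in $X_t$ and whose interior vertices are not. Each piece at a child is a union of some of these three paths, and every child has at least one piece. Different children use different edges. Hence at most one child has two pieces.

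If no child has two pieces, then each $D_c$ lies entirely in one piece at $t$. This allows $O(1)$ shapes, which we call *new at $t$*.

Otherwise, let $c$ be the child with two pieces. All vertices of $B_c$ are ends of these pieces, so each of them is exactly one of the three paths. As they are disjoint, one is the piece at $t$ that avoids $v_t$, and the other ends in $v_t$. So $v_t\in B_c$. The third path joins $v_t$ to the unique vertex $y_c\in B_t\setminus B_c$ and contains all of $D_t\setminus D_c$. Therefore the shape at $t$ arises from the shape at $c$ by adding the set
$$I_c=\bigl(D_t\setminus(D_c\cup\{v_t\})\bigr)\cup\{y_c\}$$
to the piece ending in $v_t$ and making $y_c$ its new end. No choice is involved in this step.

It follows that every two-piece shape at $t$ is determined by a shape that is new at some node in the subtree of $t$. This subtree has $|D_t|$ nodes. ∎

**Theorem 3.4.** *MinPOHCP can be solved in $O(n^2)$ time on graphs of treewidth at most 4. MinPOHPP can be solved in $O(n^2)$ time on graphs of treewidth at most 3.*

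*Proof.* The second statement follows from the first by a reduction from [3]: add a universal vertex with edges of weight zero and make it the greatest element of $\pi$.

**The dynamic program.** We process the tree bottom-up and keep a minimum-weight partial solution for each signature, stored by pointers. At a non-root node $t$, we try all combinations of one entry per child and a set of valid arcs, possibly marked, between $v_t$ and $B_t$. These parts meet only in $X_t$. So their types tell us whether they form disjoint directed paths with the required ends and at most one mark. Lemma 3.2 then decides validity.

At the root, we use arcs within the root bag instead. We accept a combination if it forms a directed Hamiltonian cycle with exactly one mark and the concatenation of its unmarked parts is valid.

Every partial or complete solution arises from partial solutions at the children in this way, and all tests depend only on signatures. By induction, the algorithm is correct.

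**The number of combinations.** A Hamiltonian cycle or a partial solution contains at most five paths between consecutive vertices of $X_t$. So we need only combinations in which at most two children have two pieces. By Lemma 3.3, their number at $t$ is
$$O\Bigl(1+\sum_c|D_c|+\sum_{c\ne c'}|D_c|\,|D_{c'}|\Bigr),$$
where $c,c'$ range over the children of $t$. Each pair of vertices contributes to the last sum at no more than one node. Hence there are $O(n^2)$ combinations in total.

**Constant time per combination.** We index the entries by the descriptions counted in Lemma 3.3. For two pieces, a description consists of the node where the shape was new and a constant amount of further data. It does no harm if a signature has several descriptions. It remains to evaluate $\beta$ in constant time.

Identify sets with their characteristic vectors and extend $\beta$ bilinearly. For a node $c$ with parent $t$ and for $x\in B_c$, define a vector $\lambda(c,x)$ as follows. It is zero if $t$ is the root or $v_t\notin B_c$. Otherwise,
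$$\lambda(c,v_t)=\lambda(t,y_c)+I_c,\qquad \lambda(c,x)=\lambda(t,x)\quad\text{for }x\neq v_t .$$
Call the singletons, the sets $D_t$, the set $V$ and the vectors $\lambda(c,x)$ *basic*. There are $O(n)$ basic vectors. List them in the order just given, with the $D_t$ bottom-up and the $\lambda(c,x)$ top-down. Then each basic vector that is not a singleton is a signed sum of $O(1)$ earlier ones. So we can tabulate $\beta$ on all pairs of basic vectors in $O(n^2)$ time.

Consider a piece with vertex set $X$ and ends $x,x'$ in a two-piece shape at $c$. By the definition of $\lambda$, the vector $X+\lambda(c,x)+\lambda(c,x')$ is unchanged when the shape is extended to the parent as in Lemma 3.3. At the node where the shape is new, $X$ is a sum of $O(1)$ basic vectors, and the same is true for every one-piece shape. Thus every vertex set in a signature is a signed sum of $O(1)$ basic vectors, which we store with the entry. Each test of Lemma 3.2 now takes $O(1)$ table lookups. ∎

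#### 3.2.2 Cycles in 2-outerplanar graphs

Let $G$ have outerplanarity at most 2. A corresponding embedding can be found in polynomial time [7]. We may assume that $G$ is 2-connected. Let $(o_1,\dots,o_k)$ be the cycle bounding the outer face. We call its vertices *outer* and all other vertices *inner*.

Every inner vertex shares a bounded face with an outer vertex. In each bounded face that has an outer vertex, choose one. Join every inner vertex to one chosen vertex by a curve through the corresponding face. We call these curves *links* and draw them without crossings. They are not edges of $G$.

For an outer vertex $o$, let $L(o)$ list the inner vertices linked to $o$ in the clockwise order of their links, starting from the outer face. Then
$$\sigma=(o_1,L(o_1),\dots,o_k,L(o_k))$$
is an ordering of $V$. Let $\mathcal F$ be the family of all unions of at most 38 intervals of $\sigma$. It has polynomial size.

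A Hamiltonian cycle $C$ is a closed curve, and each link lies either inside or outside it.

**Lemma 3.5.** *Let $Q$ be a subpath of $C$ with ends $x,y$. Suppose that no link inside $C$ joins a vertex of $Q-\{x,y\}$ to a vertex not on $Q$. Then $V(Q)\in\mathcal F$.*

*Proof.* By planarity, $C$ visits the outer vertices in their cyclic order. Let $U$ consist of the outer vertices on $Q$ and their lists. Then $U$ is a union of at most two intervals of $\sigma$.

Call an outer vertex $o$ *close* if $C$ contains a path, possibly trivial, from $o$ to $x$ or $y$ with no other outer vertex. At most four vertices are close.

Let $o$ be an outer vertex that is not close, and let $v\in L(o)\setminus\{x,y\}$. We claim that $v\in Q$ if and only if $o\in Q$. If their link is inside $C$, this is the hypothesis. Suppose that it is outside. Then one of the two $o$–$v$ paths on $C$ has no outer vertex besides $o$. Otherwise, a curve through the outer face of $G$ joining outer vertices on the two paths would have to cross the link, which lies in a bounded face. This $o$–$v$ path avoids $x$ and $y$, since $o$ is not close. The claim follows.

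So $V(Q)$ and $U$ differ only in $x$, $y$ and the intervals $(o,L(o))$ with $o$ close. For such an $o$, the two edges of $C$ at $o$ divide $L(o)$ into at most three intervals, each with all its links on one side of $C$. Since links do not cross, the vertices of each of these intervals appear in monotone order along the path $C-o$. As $Q-o$ consists of at most two subpaths of $C-o$, the set $V(Q)$ meets $L(o)$ in at most six intervals.

We therefore obtain $V(Q)$ from $U$ by removing at most six intervals and adding at most $4\cdot7+2$. The result has at most $2+6+30=38$ intervals. ∎

**Theorem 3.6.** *MinPOHCP can be solved in polynomial time on graphs of outerplanarity at most 2.*

*Proof.* We fill a table indexed by triples $(X,x,y)$ with $X\in\mathcal F$, in order of increasing $|X|$. An entry is either empty or a valid $x$–$y$ path with vertex set $X$. We start with the valid arcs. For larger $X$, we store the lightest valid concatenation of two entries $(X_1,x,z)$ and $(X_2,z,y)$ with $X_1\cup X_2=X$ and $X_1\cap X_2=\{z\}$. Finally, we return the lightest cycle formed by an entry $(V,x,y)$ and an edge $yx$. This takes polynomial time, and any output is a $\pi$-extending Hamiltonian cycle.

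Let $C=(v_1,\dots,v_n)$ be an optimal solution. Place its vertices in this order on a convex polygon. The links inside $C$ become sides or pairwise non-crossing diagonals. Extend them to a triangulation of the polygon. Call the subpath $(v_i,\dots,v_j)$ *good* if $v_iv_j$ is a side or a diagonal of the triangulation.

By Lemma 3.5, the vertex set of every good subpath is in $\mathcal F$. If a good subpath has at least three vertices, then the triangle at $v_iv_j$ on its side splits it into two good subpaths. By induction and Lemma 3.2(1), the entry for each good subpath is non-empty and no heavier than that subpath. Since $(v_1,\dots,v_n)$ is good, the output is optimal. ∎

## 4 Grid Graphs

### 4.1 Hardness

Both reductions use the same layout. Let $k\in\{2,3\}$, let $h\ge k+2$, and let $w\geq 4$ be even. We divide the $h\times w$ grid into three parts.

- **Core.** Rows $2,\dots,k+1$ without column 1. We put $s=(k+1,2)$ and $p=(2,w)$.
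- **Lane.** Row $k+2$ without column 1. If $h=k+2$, we put $q=(k+2,2)$ and $t=(k+2,w)$. Otherwise we put $q=(k+2,w)$ and $t=(k+2,2)$.
- **Rim.** All other vertices.

The rim belongs to $V_{\rm II}$ and the lane to $V_{\rm III}$. Core vertices belong to $V_{\rm I}$ unless stated otherwise. If $h>k+2$, then $s$ and $t$ are adjacent, so the reduction applies to the cycle problem as well.

**Lemma 4.1.** *Let $Q$ be an $s$–$p$ path in the core. Suppose that the other core vertices can be partitioned into horizontally adjacent pairs in rows $2$ and $k+1$. Then there is a Hamiltonian $s$–$t$ path in which phase I is $Q$, phase II consists of the rim and the pairs in row $2$, and phase III consists of the lane and the pairs in row $k+1$.*

*Proof.* From $p$, go to $(1,w)$, along row 1 to $(1,1)$, and down to $(k+2,1)$. If $h>k+2$, continue through rows $k+3,\dots,h$ column by column, alternately down and up. As $w$ is even, this ends in $(k+3,w)$. In both cases the next vertex is $q$, and we follow the lane to $t$. Insert the pairs of row 2 into row 1, and those of row $k+1$ into the lane. ∎

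**Theorem 4.2.** *POHPP is NP-complete on grids of height $h$ for every $h\ge5$. POHCP is NP-complete on grids of height $h$ for every $h\ge6$.*

*Proof.* Let $\Phi$ be a 3-SAT formula with $n$ variables and $m$ clauses. Take $k=3$, and let $w$ be the least even number with $w\ge5n+9m+5$. The gadgets are shown in Figure 1.

- **Variable gadget.** The variable vertices $x_i=(2,5i-1)$ and $\bar x_i=(2,5i+1)$ are free. The vertex $z_i=(2,5i)$ belongs to $V_{\rm II}$.
- **Clause gadget.** For $a\in[7]$, let $y_j^a=(4,\,5n+5+9(j-1)+a)$. The vertices $y_j^2$ and $y_j^6$ belong to $V_{\rm III}$, and the other five are free. The literal vertices are $y_j^1,y_j^4,y_j^7$.

In (P3), each literal vertex is again preceded by the variable vertex of its literal.

```
         variable gadget      clause gadget
row 1    II   II   II         II   II   II   II   II   II   II
row 2    *    II   *          I    I    I    I    I    I    I
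row 3    I    I    I          I    I    I    I    I    I    I
row 4    I    I    I          *    III  .    *    .    III  *
row 5    III  III  III        III  III  III  III  III  III  III
```

*Figure 1. The prescribed phases. Stars are variable or literal vertices, and dots are the other free vertices.*

**From a path to an assignment.** The vertex below $z_i$ is in phase I. By Observation 2.2(1), $x_i$ or $\bar x_i$ is in phase II. So some assignment makes all variable vertices of phase I true. By (P3), it suffices to show that every clause has a literal vertex in phase I.

Suppose that clause $j$ has none. By Observation 2.2(2), no $y_j^a$ is in phase II. Hence $y_j^1,y_j^2,y_j^4,y_j^6,y_j^7$ are in phase III. Each of $y_j^3$ and $y_j^5$ then has only one neighbor in phase I, so it is in phase III as well. Thus the $2\times7$ grid formed by the $y_j^a$ and the lane vertices below them lies entirely in phase III. This contradicts Observation 2.2(3).

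**From an assignment to a path.** For each variable, remove $z_i$ and the false variable vertex from the core. For each clause, choose a true literal. Depending on whether its vertex is $y_j^1$, $y_j^4$ or $y_j^7$, remove
$$\{y_j^2,\dots,y_j^7\},\qquad\{y_j^1,y_j^2,y_j^6,y_j^7\}\qquad\text{or}\qquad\{y_j^1,\dots,y_j^6\}.$$
The removed vertices split into horizontally adjacent pairs.

The rest of the core is a sequence of rectangular blocks. *Full* blocks, with three rows and at least two columns, alternate with blocks that have two rows and an even number of columns. The first and last blocks are full. We also split the full block containing columns $5n+2,\dots,5n+5$ after column $5n+3$, so that all variable vertices lie in earlier blocks than all literal vertices.

We traverse a two-row block column by column, entering and leaving in row 4 if row 2 is missing, and in row 2 otherwise. A full block can be traversed from either left corner to either right corner. To reach the diagonally opposite corner, go row by row. To reach the corner in the same row, traverse the first column and then the rest row by row.

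Hence there is an $s$–$p$ path that covers the blocks from left to right. We complete it by Lemma 4.1. The chosen literal vertices follow their variable vertices in phase I. All other literal vertices are in phase III, and no variable vertex is. So the path is $\pi$-extending. ∎

**Theorem 4.3.** *MinPOHPP is NP-hard on grids of height $h$ for every $h\ge4$, and MinPOHCP is NP-hard for every $h\ge5$. This holds even if all weights are 0 or 1.*

*Proof.* We reduce from Vertex Cover on a graph $H$ with vertex set $[n]$. Take $k=2$ and $w=4n+4$. For $i\in[n]$, the following vertices are free:
$$a_i=(2,4i),\qquad a_i'=(2,4i+1),\qquad b_i=(3,4i),\qquad b_i'=(3,4i-1).$$
The edge $e_i$ between $(1,4i)$ and $(1,4i+1)$ has weight 1, and all other edges have weight 0. In (P3), we require $a_i\prec b_j$ for every edge $ij$ of $H$ with $i<j$.

**From a path to a vertex cover.** Let $U$ be the set of all $i$ such that $a_i$ is in phase I. For $i\in U$, Observation 2.2(1) forces the path to use both horizontal edges at $(1,4i)$, including $e_i$. So its weight is at least $|U|$.

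Let $ij$ be an edge of $H$ with $i<j$ and $j\notin U$. Phase I stays in the core and meets column $4j$, so it contains $b_j$. By (P3), it also contains $a_i$. Hence $U$ is a vertex cover.

**From a vertex cover to a path.** Let $U$ be a vertex cover. Traverse the core from $s$ to $p$, going up in even columns and down in odd columns. For each $i$, this path contains the subpath
$$\bigl((2,4i-1),\ b_i',\ b_i,\ a_i,\ a_i',\ (3,4i+1)\bigr).$$
Skip $b_i',b_i$ if $i\in U$, and skip $a_i,a_i'$ otherwise. The result is still a path, and we complete it by Lemma 4.1. The edge $e_i$ is used exactly when $i\in U$, so the weight is $|U|$.

Consider a constraint $a_i\prec b_j$. If $j\in U$, then $b_j$ is in phase III and $a_i$ is not. If $j\notin U$, then $i\in U$, and phase I visits $a_i$ before $b_j$. ∎

### 4.2 Algorithms

*Cut $c$* is the set of edges between columns $c$ and $c+1$. We first describe a Hamiltonian path in a region where it omits only one edge per cut.

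**Lemma 4.4.** *Let $P$ be a Hamiltonian path of a grid of height $h$ with no end in columns $l,\dots,r$. Suppose that for each $c\in\{l-1,\dots,r\}$, the path uses all edges of cut $c$ except the one in row $g_c$. Then $|g_c-g_{c-1}|=1$ for $l\le c\le r$, and the only vertical edge of $P$ in column $c$ joins rows $g_{c-1}$ and $g_c$.*

*Conversely, every sequence in $[h]$ with these differences defines $h-1$ disjoint paths, called strands, that cover these columns. Strand $i$ joins the $i$-th used edges from the top of cuts $l-1$ and $r$. Once $g_{l-1}$ is fixed, the following hold.*

1. *For each vertex $(i,c)$ in these columns, there is a fixed $c'\in\{c-1,c\}$ such that the vertex lies on strand $i$ if $g_{c'}\ge i$, and on strand $i-1$ otherwise.*
2. *If two vertices lie on the same strand, then their order along it does not depend on the sequence.*

*Proof.* A vertex of column $c$ outside rows $g_{c-1}$ and $g_c$ has two horizontal edges of $P$, and hence no vertical one. If $g_{c-1}=g_c$, then the remaining vertex has no edge at all. So the two rows differ, and their vertices must be joined to each other.

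Conversely, let $\mu=\min(g_{c-1},g_c)$. In column $c$, strand $i$ occupies row $i$ if $i<\mu$, rows $\mu$ and $\mu+1$ if $i=\mu$, and row $i+1$ if $i>\mu$. So $(i,c)$ is on strand $i$ if $\mu\ge i$, and on strand $i-1$ otherwise.

The value $g_{l-1}$ fixes the parity of every $g_c$. Choose $c'\in\{c-1,c\}$ such that $g_{c'}$ and $i$ have different parity. Then $\mu\ge i$ is equivalent to $g_{c'}\ge i$, which proves (1).

From left to right, a strand visits the columns in increasing order. If it has two vertices in column $c$, then the first is in row $g_c$, and this row is recognized by its parity. This proves (2). ∎

**Theorem 4.5.** *POHPP on grids of height at most 4 and POHCP on grids of height at most 5 can be solved in polynomial time.*

*Proof.* By Theorem 3.4, we may assume that $h=4$ for paths and $h=5$ for cycles. A *task* $(J,a,b)$ asks for a valid $a$–$b$ path whose vertex set is exactly the interval $J$ of columns. For $h=5$, we admit only tasks in which $a$ and $b$ lie in the same column or in neighboring columns. There are polynomially many tasks, and their answers decide the given instance.

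We process the tasks in order of increasing $|J|$ and store one solution for each solvable task. Suppose that $P$ solves $(J,a,b)$. It uses every cut within $J$, and it uses a cut an odd number of times exactly if the cut separates $a$ from $b$. The algorithm runs the searches of both of the following cases.

**Case 1: Some cut is used exactly once.** Then $P$ consists of solutions of two smaller tasks and an edge joining them. For $h=5$ these tasks are admissible, as $a$ and $b$ lie in the two columns at that cut. By Observation 2.1, we may replace both parts by the stored solutions. So we find a solution by trying all joining edges and testing validity.

**Case 2: No cut is used exactly once.** Let $M\subseteq J$ be the maximal interval that contains the columns of $a$ and $b$ and within which every cut is used at least three times. It exists because the cuts between $a$ and $b$ are used an odd number of times.

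If $J$ extends beyond $M$ on one side, then the cut bounding $M$ on that side is used exactly twice. The part beyond it is therefore covered by a subpath of $P$ with both ends in one column. This subpath solves a smaller task. By Observation 2.1, we may assume that it is the stored solution.

Call the first and last columns of $M$ and the columns of $a$ and $b$ *special*. The other columns of $M$ form at most three maximal intervals, which we call *runs*. The *frame* of $P$ is the set of its edges that have an end outside the runs. It is determined by $M$, the edges at the at most four special columns, and the choice of at most two stored solutions. Hence we can list polynomially many candidates that include the frame of $P$.

All cuts within or bounding a given run are used the same number $d$ of times, and $d\in\{h-1,h\}$. Indeed, these numbers are at least three and have equal parity. For $h=4$ they are thus all 3 or all 4. For $h=5$ none of these cuts separates $a$ from $b$, so they are all 4. If $d=h$, then $P$ crosses the run along its rows, which we also call strands. If $d=h-1$, then Lemma 4.4 applies.

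**Completing a frame.** We discard a candidate unless, for every run, the two bounding cuts contain the same number $d\in\{h-1,h\}$ of its edges. For each run and each $i\in[d]$, we connect the $i$-th edges on the two sides by a placeholder for strand $i$. We discard the candidate unless this gives an $a$–$b$ path through all placeholders and all vertices of $J$ outside the runs. This path fixes the order and direction of all strands.

It remains to choose the sequence $(g_c)$ for every run with $d=h-1$. The frame fixes its first and last value, and thus all parities. We introduce Boolean variables $[g_c\ge i]$ for $i\in[h+1]$ and the following clauses.

- $[g_c\ge1]$ is true, $[g_c\ge h+1]$ is false, and $[g_c\ge i+1]\Rightarrow[g_c\ge i]$.
- $[g_c\ge i]\Rightarrow[g_c\ge i+1]$ whenever $i\in[h]$ has the wrong parity for $g_c$.
- $[g_c\ge i+1]\Rightarrow[g_{c'}\ge i]$ for neighboring cuts $c,c'$ of the run.
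- Unit clauses fix the first and last value.

The satisfying assignments correspond exactly to the sequences of Lemma 4.4 with the prescribed end values. Each of them completes the frame to an $a$–$b$ path covering $J$.

Now let $u\prec v$ be vertices in $J$. By Lemma 4.4(1), the strand of each of them, if it lies in a run, depends on at most one variable. By Lemma 4.4(2), these variables and the frame determine whether $u$ comes before $v$. We exclude each violating combination of values by a clause with at most two literals. If no variable is involved and the constraint is violated, we discard the candidate.

The resulting 2-SAT formula is satisfiable if and only if the candidate can be completed in this way to a solution of the task. We can decide this and find a satisfying assignment in linear time [1]. For the frame of $P$, the formula is satisfiable. Hence the algorithm finds a solution for every solvable task. ∎

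## 5 Open Problems

We have not optimized the algorithms of Theorems 3.6 and 4.5, and the exponent in Theorem 3.6 is very large. Can these problems also be solved in quadratic time?

Theorem 3.6 shows that small treewidth is not the only source of tractability. On which minor-closed graph classes are POHPP and POHCP solvable in polynomial time?

Finally, all our reductions use partial orders of unbounded width. They therefore leave open the question from [2] about the combined parameter of treewidth and width of the partial order.
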